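# A short construction of small links of large Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge2$ and $1\le l\le n$ we write down an $n$-braid whose closure is a small $l$-component link with Heegaard genus $n$, bridge number $n$, and fewer than $24n^4$ crossings. This gives an elementary proof of a theorem of Worden and improves its crossing bound. We compute the genus by counting 3-colourings, and deduce smallness from a fixed point theorem for actions on trees.

## 1. Introduction

A link in $S^3$ is *small* if its exterior is irreducible and every closed connected incompressible surface of positive genus in the exterior is boundary parallel. Its *Heegaard genus* is the least genus of a splitting of the exterior into two compression bodies, with the boundary tori distributed between them in any way.

**Previous results.** Agol [1] constructed small links with arbitrarily many components, and suggested that his construction should extend to knots of large Heegaard genus. Worden [11, Theorem 1.1] proved the following.

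> For every $l\ge1$ and $N\ge4$ there is a small $l$-component link with Heegaard genus and bridge number $n=Nl$ and with fewer than $4\pi n^5$ crossings.

Worden's links are generic Dehn fillings of Agol's manifolds. Their smallness rests on Agol's normal surface analysis and on Hatcher's boundary slope theorem [7]. The genus is found using a theorem of Rieck and Sedgwick [9] and a further classification of surfaces. The crossing bound uses hyperbolic estimates of Futer and Purcell [6]. Worden also records an alternative suggested by Futer, which keeps Agol's construction and would require extending certain curve complex results to cusped manifolds. I know of no other proof.

**What is new.** We prove the following for explicit links $K(n,l)$, defined in Section 2.

**Theorem 1.** *Let $n\ge2$ and $1\le l\le n$.*

1. *$K(n,l)$ has $l$ components and a diagram with fewer than $24n^4$ crossings.*
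2. *Its Heegaard genus, its bridge number and the rank of its group all equal $n$.*
3. *It is small.*

Since $24n^4<4\pi n^5$ for $n\ge2$, the links $K(Nl,l)$ give Worden's theorem in full. In addition, the crossing bound is smaller, $l$ need not divide $n$, and the rank is determined.

The main gain is in the proof, which uses none of the results above. It involves no Dehn filling, normal or branched surfaces, hyperbolic geometry, or generic choices. Its inputs are textbook facts: Artin's presentation of the group of a closed braid, the basics of actions on trees, Alexander's theorem, the loop theorem, and the recognition of products $S\times I$.

**Credit for ideas.** Twisting along the curves of a sequence of pants decompositions comes from [1], where Agol also credits suggestions of Thurston, Schleimer and Rubinstein. Finding fixed points through the Helly property of trees goes back to Serre [10]; see also [5]. Bounding tunnel number by colourings is well known; see for example [2, 4]. The main new ingredient is the function $\Phi$ of Section 4, an analogue for trees of a sum of Fenchel–Nielsen twist parameters.

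## 2. The links

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard braid generators. Let $T_k=(\sigma_1\cdots\sigma_{k-1})^k$ be the full twist on the first $k$ strands, with $T_0=T_1=1$. Consider the words
$$
\Delta=(\sigma_1)(\sigma_2\sigma_1)\cdots(\sigma_{n-1}\cdots\sigma_1),
\qquad
w=\Delta\,\Delta^{-1}\,\sigma_1^3\sigma_2^3\cdots\sigma_{n-l}^3 .
$$
Write $w$ out in the letters $\sigma_k^{\pm1}$, **without cancelling**, and replace each letter $\sigma_k^{\pm1}$ by the *block*
$$
T_{k-1}^6\;T_k^6\;\sigma_k^{\pm1}\;T_k^6\;T_{k+1}^6. \tag{1}
$$
Call the resulting braid $\beta$. Let $K=K(n,l)$ be its closure, $E$ the exterior of $K$, and $G=\pi_1E$.

**Proof of Theorem 1(1).** Full twists are pure braids, so $\beta$ has the same permutation as $w$. This is a cycle of length $n-l+1$ together with $l-1$ further fixed points. Hence $K$ has $l$ components.

The word $T_k$ has $k(k-1)$ letters, so the block (1) has $24k^2-24k+13<24(n-1)^2$ letters. There are $n(n-1)+3(n-l)\le(n-1)(n+3)$ blocks. So $\beta$ has fewer than $24(n-1)^3(n+3)$ letters, and this is at most $24n^4$ by the AM–GM inequality. ∎

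The braid group acts on the right on $n$-tuples $\mathbf x=(x_1,\dots,x_n)$ of elements of any group. The generator $\sigma_k$ changes the entries in positions $k,k+1$ by
$$
(a,b)\longmapsto(aba^{-1},a).
$$
Artin's presentation [3, Theorem 2.2] says that $G$ is generated by a tuple of meridians $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$, with defining relations
$$
\boldsymbol\mu\cdot\beta=\boldsymbol\mu. \tag{2}
$$

For a tuple $\mathbf x$ put
$$
c_j=x_1\cdots x_j,\qquad H_j=\langle x_1,\dots,x_j\rangle,
$$
with $c_0$ and $H_0$ trivial. We use two properties of the action.

* **(B1)** $\sigma_k^{\pm1}$ leaves $c_j$ and $H_j$ unchanged for $j\ne k$.
* **(B2)** $T_k$ replaces $x_j$ by $c_kx_jc_k^{-1}$ for $j\le k$ and fixes the other entries. Hence it conjugates $c_j$ and $H_j$ by $c_k$ for $j<k$, and leaves them unchanged for $j\ge k$.

The first is immediate. For the second, $\sigma_1\cdots\sigma_{k-1}$ sends $(x_1,\dots,x_k)$ to $x_1(x_2,\dots,x_k,x_1)x_1^{-1}$; repeat this $k$ times.

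## 3. Genus, bridge number and rank

**Proof of Theorem 1(2).** Consider the $3^n$ tuples of transpositions in the symmetric group $S_3$. Each $T_k^6$ fixes all of them, by (B2) and because $S_3$ has order 6. So does each $\sigma_k^3$: the generator $\sigma_k$ fixes a pair $(a,a)$, and for distinct transpositions $a,b,c$ it sends
$$
(a,b)\mapsto(c,a)\mapsto(b,c)\mapsto(a,b).
$$
Thus $\beta$ acts on these tuples as $\Delta\Delta^{-1}$ does, that is, trivially. By (2) there are $3^n$ homomorphisms $\rho:G\to S_3$ taking all meridians to transpositions.

They all have the same sign character $\varepsilon:G\to\{\pm1\}$. So for each $g\in G$ there are at most three possible values of $\rho(g)$. It follows that $G$ needs at least $n$ generators, and its rank is $n$.

Now take a Heegaard splitting of $E$ of genus $h$. Let $V$ be one of its compression bodies, containing $r\ge0$ tori of $\partial E$. The group $\pi_1V$ surjects onto $G$. It is the free product of a free group of rank $h-r$ and $r$ groups $\mathbb Z^2$, each generated by a meridian $\mu$ and a longitude $\lambda$. Since $\rho(\lambda)$ commutes with the transposition $\rho(\mu)$, it equals $1$ or $\rho(\mu)$, as dictated by $\varepsilon(\lambda)$. So $\rho$ is determined by its values on $h$ elements, namely the $h-r$ free generators and the $r$ meridians. Hence $3^n\le3^h$.

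The Heegaard genus of a link is at most its bridge number $b$. Indeed, the exterior of one trivial tangle of a bridge presentation is a genus $b$ handlebody, whose complement in $S^3$ is a regular neighbourhood of the link together with $b-1$ arcs. A closed $n$-braid has $b\le n$. Therefore $n\le\operatorname{genus}(E)\le b\le n$. ∎

## 4. A fixed point theorem

Trees are simplicial, with edges of length 1, and groups act on them without inverting edges. An element or subgroup is *elliptic* if it fixes a vertex. Its fixed set $\operatorname{Fix}(\cdot)$ is then a subtree.

**Theorem 2.** *If $G$ acts on a tree and all meridians are elliptic, then $G$ fixes a vertex.*

### 4.1. Facts about trees

Write $[p,q]$ for the geodesic from $p$ to $q$, and $\|g\|=\min_v d(v,gv)$ for translation length, a conjugacy invariant. If $\|g\|>0$, then $g$ has a unique invariant line, its *axis*, which it translates by $\|g\|$ [10, I.6.4]. We orient the axis in the direction of translation.

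**Helly property.** *Three subtrees that meet pairwise have a common vertex.* Choose a vertex in each pairwise intersection and take the centre of the tripod they span.

**Axis criterion.** *Suppose that $p\ne q$ and that $p,q,gp,gq$ lie in this order on a geodesic, possibly with $q=gp$. Then $\|g\|=d(p,gp)$, and $[p,q]$ is a positively oriented segment of the axis of $g$.* Indeed, the segments $g^i[p,gp]$ join without backtracking to form an invariant line.

Conversely, every positively oriented edge $[p,q]$ of the axis satisfies this hypothesis. So the pair $(e,ge)$ determines whether an oriented edge $e$ is a positive edge of the axis of $g$, and if it is, the pair also determines $\|g\|$.

**Lemma 3.** *If $a,b$ are elliptic and $u$ is any element, then*
$$
d(\operatorname{Fix}a,\operatorname{Fix}b)\le\max\{\|ua^{-1}\|,\ \|u\|,\ \|uba^{-1}\|,\ \|ub\|\}.
$$

*Proof.* Choose $p\in\operatorname{Fix}a$ and $q\in\operatorname{Fix}b$ as close as possible. We may assume $p\ne q$. Then $b$ fixes $q$ but moves the edge at $q$ that leads towards $p$. So for any vertex $v$, at least one of $[p,v]$ and $[p,b^{-1}v]$ contains $q$. Taking $v=u^{-1}p$, we find $f\in\{u,ub\}$ with $q\in[p,f^{-1}p]$.

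In the same way, at least one of $[q,fp]$ and $[q,a^{-1}fp]$ contains $p$. So there is $g\in\{f,a^{-1}f\}$ with $p\in[q,gp]$. Since $g^{-1}p=f^{-1}p$, we also have $gq\in[p,gp]$.

Thus $q,p,gq,gp$ lie in this order on a geodesic. The axis criterion gives $\|g\|=d(q,gq)\ge d(p,q)$, and $g$ is conjugate to one of the four listed elements. ∎

### 4.2. A quantity that cannot decrease along the braid

Fix an action as in Theorem 2. Regard $\beta$ as a sequence of moves of two kinds: *twists* $T_j$, and *swaps*, which are the middle letters of the blocks (1). Apply these moves in order to $\boldsymbol\mu$. Every tuple obtained consists of meridians and generates $G$. By (2), the last tuple equals the first.

The tuples on the two sides of a swap $\sigma_k^{\pm1}$ are $\mathbf x$ and $\mathbf x\sigma_k$, in one order or the other. Write
$$
a=x_k,\qquad b=x_{k+1},\qquad u=c_k(\mathbf x).
$$
The four *corners* of the swap are
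$$
c_{k-1}(\mathbf x)=ua^{-1},\qquad c_k(\mathbf x)=u,\qquad c_k(\mathbf x\sigma_k)=uba^{-1},\qquad c_{k+1}(\mathbf x)=ub.
$$

**Lemma 4.** *At every swap, $a$ and $b$ have a common fixed vertex.*

*Proof.* Let $m$ be the largest translation length of any corner of any swap. By Lemma 3, at every swap
$$
d(\operatorname{Fix}a,\operatorname{Fix}b)\le m. \tag{3}
$$
It suffices to show that $m=0$. Suppose that $m>0$, and call $g\in G$ *long* if $\|g\|=m$.

For long $g$, let $\omega_g(p,q)$ be the number of edges of $[p,q]$ on the axis of $g$, counted with sign according to orientation. For all other $g$, put $\omega_g=0$. These functions have the following properties.

* **(a)** $\omega_g(p,q)+\omega_g(q,r)=\omega_g(p,r)$ and $|\omega_g(p,q)|\le d(p,q)$.
* **(b)** $\omega_{fgf^{-1}}(fp,fq)=\omega_g(p,q)$.
* **(c)** $\omega_g(p,gp)=m$ if $g$ is long.
* **(d)** $\omega_{gx}(p,q)=\omega_g(p,q)$ if $x$ fixes $p$ and $q$.

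Properties (a) and (b) are immediate. They imply that $\omega_g(p,gp)$ is independent of $p$, and taking $p$ on the axis gives (c). In (d), the elements $g$ and $gx$ agree on each edge of $[p,q]$. By the axis criterion and its converse, each such edge contributes equally to the two sides.

Fix a vertex $o$. For a tuple $\mathbf x$ of elliptic elements, choose vertices $p_j\in\operatorname{Fix}x_j$, put $p_{n+1}=o$, and define
$$
\Phi(\mathbf x)=\sum_{j=1}^n\omega_{c_j}(p_{j+1},p_j).
$$
Replacing $p_j$ by another $p_j'\in\operatorname{Fix}x_j$ changes the sum by $\omega_{c_j}(p_j,p_j')-\omega_{c_{j-1}}(p_j,p_j')$, where $\omega_{c_0}=0$. This vanishes by (d), because $c_j=c_{j-1}x_j$. So $\Phi(\mathbf x)$ does not depend on the choice of $p_1,\dots,p_n$.

*Effect of a twist.* By (B2), we may compute $\Phi(\mathbf xT_k)$ using the vertices $c_kp_1,\dots,c_kp_k,p_{k+1},\dots,p_{n+1}$. The terms with $j>k$ are unchanged, and by (b) so are those with $j<k$. The $k$th term increases by $\omega_{c_k}(p_k,c_kp_k)$. So $T_k$ increases $\Phi$ by $m$ if $c_k$ is long, and otherwise leaves it unchanged. This also holds for $T_0=T_1=1$, since $c_0$ and $c_1$ are never long.

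*Effect of a swap.* By (3), choose $p\in\operatorname{Fix}a$ and $q\in\operatorname{Fix}b$ with $d(p,q)\le m$. In positions $k,k+1$ use the vertices $(p,q)$ for $\mathbf x$ and $(aq,p)$ for $\mathbf x\sigma_k$, keeping the other vertices the same. By (a),
$$
\Phi(\mathbf x\sigma_k)-\Phi(\mathbf x)
=\omega_{ua^{-1}}(aq,p)+\omega_u(p,q)+\omega_{uba^{-1}}(p,aq)+\omega_{ub}(q,p).
$$
Here $d(p,aq)=d(p,q)\le m$. So if $\nu$ of the four corners are long, the swap changes $\Phi$ by at most $\nu m$ in absolute value, whichever its sign.

*Effect of a block.* By (B2), twists do not change any of the numbers $\|c_j\|$. The four sixth powers in (1) therefore correspond to the four corners, and together they increase $\Phi$ by exactly $6\nu m$. The whole block increases $\Phi$ by at least $5\nu m$.

Thus no block decreases $\Phi$. By the definition of $m$, some block has $\nu\ge1$ and strictly increases it. Hence $\Phi(\boldsymbol\mu\cdot\beta)>\Phi(\boldsymbol\mu)$, contradicting (2). ∎

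### 4.3. Proof of Theorem 2

Consider the swaps that come from the initial subword $\Delta$ of $w$. We show by induction on $k$ that *$H_{k+1}$ is elliptic at each such swap $\sigma_k$*. By (B1), this subgroup is the same on both sides of the swap. The case $k=n-1$ proves the theorem, since $H_n=G$.

Just before and just after the swap, the subgroup $H_k$ equals
$$
\langle H_{k-1},a\rangle\qquad\text{and}\qquad\langle H_{k-1},aba^{-1}\rangle
$$
respectively. We claim that both are elliptic. For $k=1$ each is generated by a meridian. For $k>1$, deleting from $\Delta$ all letters other than $\sigma_{k-1}$ and $\sigma_k$ leaves
$$
\sigma_{k-1}(\sigma_k\sigma_{k-1})^{n-k}.
$$
So our swap is both preceded and followed by a swap $\sigma_{k-1}$ of $\Delta$, with no other swap $\sigma_k$ in between. At those two swaps $H_k$ is elliptic, by induction. By (B1) and (B2), the intervening moves change $H_k$ only by conjugation. This proves the claim.

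By Lemma 4, $\langle a,aba^{-1}\rangle=\langle a,b\rangle$ is also elliptic. So the subtrees $\operatorname{Fix}H_{k-1}$, $\operatorname{Fix}a$ and $\operatorname{Fix}(aba^{-1})$ meet pairwise. By the Helly property they have a common vertex, and this vertex is fixed by $\langle H_{k-1},a,b\rangle=H_{k+1}$. ∎

## 5. Smallness

We use the classical product theorem [8, Theorem 10.2]. If $M$ is a compact, connected, orientable, irreducible 3-manifold, and $S$ is a boundary component of positive genus with $\pi_1S\to\pi_1M$ an isomorphism, then $(M,S)\cong(S\times I,S\times\{0\})$.

**Proof of Theorem 1(3).** Let $S$ be a sphere or a closed connected incompressible surface in the interior of $E$. Since $S\subset S^3$, it separates $E$ into two pieces $E_1$ and $E_2$. By the loop theorem and van Kampen's theorem,
$$
G=\pi_1E_1*_{\pi_1S}\pi_1E_2,
$$
with $\pi_1S$ injecting into both factors. This amalgam acts on its Bass–Serre tree, whose vertex stabilisers are the conjugates of the two factors [10, I.4.1].

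Each torus of $\partial E$ lies in $E_1$ or $E_2$, so every meridian is elliptic. By Theorem 2, $G$ equals one of the factors, say $\pi_1E_2$. The factors intersect in $\pi_1S$, so $\pi_1E_1=\pi_1S$.

If $S$ is a sphere, then $E_1$ is simply connected. Meridians are nontrivial in $G$, so $E_1$ contains no torus of $\partial E$. By Alexander's theorem it is a ball. Hence $E$ is irreducible.

If $S$ has positive genus, then $E_1$ is irreducible too, because a ball in $E$ cannot contain the $\pi_1$-injective surface $S$. The product theorem gives $E_1\cong S\times I$, so $S$ is boundary parallel. ∎

This completes the proof of Theorem 1.
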